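\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\BL}{{\mathbb L}}
\newcommand{\IC}{{\mathcal{IC}}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\pD}{{{}^pD^{\geq 0}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Homotopy Invariance of Intersection Homology]{Homotopy Invariance of
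Intersection Homology and the Unstratified Novikov Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intersection homology is in general preserved only by those homotopy
equivalences which respect the strata. We show that it is preserved by all
homotopy equivalences, together with its chain level Poincar\'e duality over the
group ring, when the singular sets are large in the fundamental group. This
applies to IP-spaces and Witt spaces whose singular strata are closed,
aspherical and $\pi_1$-injective, and to complex varieties with arbitrary
singularities whose singular loci are finite over an abelian variety or another
nonpositively curved K\"ahler manifold. For these spaces we deduce the Novikov
conjecture in its original, unstratified form, whenever the assembly map is
rationally injective.
\end{abstract}

\maketitle

\section{Introduction}

IP-spaces \cite{GS} and Witt spaces \cite{Si} are the pseudomanifolds whose links
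guarantee Poincar\'e duality in middle perversity intersection homology, over
$\Z$ and over a field respectively. Every complex variety of pure dimension is a
Witt space. A compact oriented space $X$ of either kind has a signature and an
$L$-class $L(X)\in H_*(X;\Q)$, and a map $r:X\to BG$ gives it the higher
signatures
\[
\langle a, r_*L(X)\rangle,\qquad a\in H^*(BG;\Q).
\]

For a closed manifold, the Novikov conjecture predicts that these numbers depend
only on the oriented homotopy type. The conjecture follows from the rational
injectivity of the assembly map for $G$, because the higher signatures assemble
to the symmetric signature of Mi\v{s}\v{c}enko and Ranicki \cite{Mi,Ra}, and the
symmetric signature is homotopy invariant by construction.

For singular spaces the last step breaks down. Intersection homology is a
topological invariant \cite{GM2}, but it is not a homotopy invariant
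(Example~\ref{ex}). Accordingly, the Novikov conjecture for singular spaces has
been formulated and proved for \emph{stratified} homotopy equivalences. This was
done analytically for Witt spaces by Albin, Leichtnam, Mazzeo and Piazza
\cite{ALMP}, and topologically for IP-spaces by Banagl, Laures and McClure
\cite{BLM}, using the symmetric signature of Friedman and McClure \cite{FM}.
Isolated singularities are a classical exception: there the intersection
homology groups can be read off from the cap product $H^{n-*}(X)\to H_*(X)$,
see \cite{GM1}.\\

In this paper we remove the word ``stratified'' for three classes of spaces with
nonisolated singularities. Let $f:X\to Y$ be an orientation preserving homotopy
equivalence, on which no condition involving strata is imposed. We prove that
$f$ lifts to an equivalence between the intersection chain complexes of the
universal covers, as symmetric Poincar\'e complexes, in each of the following
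cases.
\begin{enumerate}
\item[(A)] $X$ and $Y$ are IP-spaces or Witt spaces whose singular strata are
closed aspherical $\pi_1$-injective manifolds (Theorem~\ref{tA}).
\item[(B)] $X$ and $Y$ are compact complex spaces, and their singular loci admit
finite holomorphic maps to a complete K\"ahler manifold $N$ of nonpositive
sectional curvature which, up to homotopy, extend over $X$ and $Y$ compatibly with
$f$ (Theorem~\ref{tB}).
\item[(C)] $X$ and $Y$ are compact complex spaces with singular loci of
dimension at most one, and no singular curve has virtually cyclic image in the
fundamental group (Theorem~\ref{tC}).
\end{enumerate}
In each case $X$ and $Y$ have the same intersection homology, intersection form
and symmetric signature. They have the same higher signatures if the assembly map
is rationally injective. For IP-spaces the $L$-homology fundamental classes of
\cite{BLM} have the same image in $\BL^\bullet_n(BG)$ if the assembly map is
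injective (Theorem~\ref{tN}).

The hypotheses concern only the singular sets. The spaces themselves need not be
aspherical, and in (B) the singularities can have any type and any depth. A
special case is easy to state: \emph{among normal projective varieties whose
Albanese morphism contracts no curve of the singular locus, intersection
homology and the signature are oriented homotopy invariants}
(Corollary~\ref{cAlb}).\\

The proof has an algebraic half and a geometric half. Let $Q(X)$ be the cone of
the inclusion of intersection chains into ordinary chains on the universal cover.
We show by two algebraic surgeries that the ordinary chains, with their
degenerate symmetric structure, determine the intersection chains, provided that
the tensor products of $Q(X)$ and $Q(Y)$ over the group ring have no homology
above degree $n=\dim X$. This is a global version of the support and cosupport
argument of \cite{GM2}, in which the group ring takes the place of the local
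structure of the space. The tensor products are the homology of a space of paths
from one singular set to another. In case (B) we bound their homology by
stratified Morse theory for the squared length of a geodesic
(Theorem~\ref{tV}).

Several earlier ideas enter the geometric half. The symmetry of the second
fundamental form of a complex submanifold goes back to Andreotti and Frankel
\cite{AF}. Morse theory on paths between two complex submanifolds was used in
\emph{nonnegative} curvature by Schoen and Wolfson \cite{SW}. For abelian
varieties, Theorem~\ref{tV} is closely related to the generic vanishing theorems
of Kr\"amer and Weissauer \cite{KW}, Schnell \cite{Sch}, and Bhatt, Schnell and
Scholze \cite{BSS}. In characteristic zero, and for the abelian cover, it can be
deduced from Schnell's codimension estimates; for finite coefficient fields
compare \cite{RS}. Compactly supported cohomology on the universal cover was used
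in \cite{BSS}, and for nonabelian groups by Liu, Maxim and Wang \cite{LMW}.

Our hypotheses are needed on both $X$ and $Y$. We do not know whether the
curvature condition in (B) can be weakened to the condition that the singular
loci have Stein preimages in the universal cover.\\

The paper is arranged as follows. Section~\ref{s2} reviews symmetric complexes
and the symmetric signature. Section~\ref{s3} proves the algebraic uniqueness
theorem, and Section~\ref{s4} turns it into a criterion involving the singular
sets. Section~\ref{s5} treats case (A) and gives a counterexample in the absence
of a hypothesis. Section~\ref{s6} proves the vanishing theorem, which is applied
to case (B) in Section~\ref{s7}. Section~\ref{s8} treats case (C), and
Section~\ref{s9} deduces the Novikov conjecture. Appendix~\ref{app} contains a
lemma on quadratic forms which is needed in Section~\ref{s6}.

\section{Review of the symmetric signature}\label{s2}

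Throughout, $\Lambda$ is either $\Z$ or a field, $\pi$ is a group, and
$R=\Lambda[\pi]$ has the involution $g\mapsto g^{-1}$. Tensor products of
complexes are derived. A chain complex is regarded as a cochain complex by
$A^{-j}=A_j$, and $A[1]_j=A_{j-1}$.

\subsection{Symmetric complexes}
Fix $n$. In this subsection and in Section~\ref{s3}, all complexes are chain
homotopy equivalent to finite free $R$-complexes. We write $[A,B]$ for homotopy
classes of chain maps, $\fib(u)=\cone(u)[-1]$, and $A^\vee=\Hom_R(A,R)[n]$. Then
\begin{equation}\label{e1}
[A^\vee[j],B]\cong H_{n+j}(A^t\otimes_R B).
\end{equation}
Let $W$ be the standard free resolution of $\Z$ over $\Z[\Z/2]$. A
\emph{symmetric structure} on $A$ is an element $\psi$ of
\[
\mathrm{Sym}^n(A)=H_n(\Hom_{\Z[\Z/2]}(W,A^t\otimes_R A)).
\]
It determines a map $\psi_0:A^\vee\to A$, and is \emph{Poincar\'e} if $\psi_0$ is
an equivalence. Filtering $W$ by degree shows that
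\begin{equation}\label{e2}
\mathrm{Sym}^n(A)=0\quad\text{if } H_j(A^t\otimes_R A)=0\text{ for all }j\geq n.
\end{equation}
The cobordism group of Poincar\'e complexes is $L^n(R)$.

We use three facts from Ranicki's theory (\cite[Sections 3 and 4]{Ra1},
\cite[Section 1]{Ra}).

\quad (a) \emph{Algebraic surgery.} Let $(P,\psi)$ be Poincar\'e and let
$u:P\to D$ satisfy $u_*\psi=0$. A nullhomotopy of $u_*\psi$ lifts the map
$\psi_0u^\vee:D^\vee\to P$ to $\fib(u)$. The complex
\[
E=\cone(D^\vee\to\fib(u))
\]
carries a Poincar\'e structure. The \emph{trace} $V=\cone(D^\vee\to P)$, with the
natural maps $P\to V\leftarrow E$, is a Poincar\'e cobordism from $P$ to $E$.

\quad (b) Poincar\'e cobordisms $P\to V\leftarrow E$ and $E\to V'\leftarrow F$
glue to a Poincar\'e cobordism on the homotopy pushout $V\cup_E V'$.

\quad (c) In a Poincar\'e cobordism $I_1\to U\leftarrow I_2$, the two symmetric
structures have the same image in $\mathrm{Sym}^n(U)$, and the cones of the two
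maps are dual to each other up to a shift.

\subsection{Intersection chains}
An \emph{IP-space} is a PL pseudomanifold such that $IH^{\bar m}_l(L;\Z)=0$ for
each link $L$ of dimension $2l$, and $IH^{\bar m}_{l-1}(L;\Z)$ is torsion free for
each link of dimension $2l-1$. For a field $\Lambda$, a \emph{$\Lambda$-Witt
space} is a PL pseudomanifold such that $IH^{\bar m}_l(L;\Lambda)=0$ for each link
of dimension $2l$. To treat both cases together, we say \emph{$\Lambda$-space} for
a compact connected oriented IP-space if $\Lambda=\Z$, and for a compact connected
oriented $\Lambda$-Witt space if $\Lambda$ is a field.

Let $X$ be an $n$-dimensional $\Lambda$-space with fundamental group $\pi$ and
universal cover $\tilde X$. Put
\[
I(X)=IS^{\bar n}_*(\tilde X;\Lambda),\qquad C(X)=S_*(\tilde X;\Lambda),
\]
and let $u_X:I(X)\to C(X)$ be the inclusion. The complex $I(X)$ is homotopy finite
and has a Poincar\'e structure $\psi_X$. It is obtained by applying the diagonal
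map to the fundamental class and inverting the cross product. This is proved in
\cite[Section 5]{FM} for fields and in \cite[Section 8]{BLM} for $\Z$. The class
of $(I(X),\psi_X)$ in $L^n(R)$ is the \emph{symmetric signature} $\sigma^*(X)$.

The same construction with ordinary chains gives a symmetric structure
$\varphi_X$ on $C(X)$, which is usually not Poincar\'e. The inclusion of
intersection chains commutes with the diagonal and with the cross product, so
\begin{equation}\label{e3}
(u_X)_*\psi_X=\varphi_X .
\end{equation}
On ordinary chains the diagonal and the cross product are natural for all
continuous maps. So a homotopy equivalence $f:X\to Y$ with $f_*[X]=[Y]$ satisfies
\begin{equation}\label{e4}
f_*\varphi_X=\varphi_Y .
\end{equation}
We always use $f$ to identify the two fundamental groups.

\begin{definition}\label{dIH}
An orientation preserving homotopy equivalence $f:X\to Y$ of $\Lambda$-spaces is
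an \emph{$IH$-equivalence} if there is a chain homotopy equivalence
$h:I(X)\to I(Y)$ over $R$ such that
\[
h_*\psi_X=\psi_Y\qquad\text{and}\qquad u_Yh\simeq f_*u_X .
\]
\end{definition}

\begin{remark}
An $IH$-equivalence gives $\sigma^*(X)=\sigma^*(Y)$. Applying
$\Lambda\otimes_R-$ to $h$ gives an isomorphism
$IH_*(X;\Lambda)\cong IH_*(Y;\Lambda)$ which lies over $f_*$ and preserves the
duality. In particular, for $\Lambda=\Z$ or $\Q$ the signatures agree. Tensoring
with other modules gives the corresponding isomorphisms for covering spaces and,
over a field, for local coefficients.
\end{remark}

\section{Uniqueness of Poincar\'e complexes over a given complex}\label{s3}

\begin{thm}\label{tU}
For $a=1,2$, let $(I_a,\psi_a)$ be an $n$-dimensional symmetric Poincar\'e complex
and let $u_a:I_a\to C$ be a chain map with cone $Q_a$. Suppose that
$(u_1)_*\psi_1=(u_2)_*\psi_2$ and that
\[
H_j(Q_a^t\otimes_R Q_b)=0\qquad\text{for all } j>n \text{ and } a,b\in\{1,2\}.
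\]
Then there is an equivalence $h:I_1\to I_2$ with $h_*\psi_1=\psi_2$ and
$u_2h\simeq u_1$.
\end{thm}

\begin{proof}
By \eqref{e1}, the second hypothesis says that
\begin{equation}\label{e5}
[Q_a^\vee[j],Q_b]=0\qquad\text{for } j\geq 1.
\end{equation}
Let $v_a=(\psi_a)_0u_a^\vee:C^\vee\to I_a$. Since $(\psi_a)_0$ is an equivalence,
$\cone(v_a)\simeq Q_a^\vee[1]$. Write $J=\cone(v_1)$.

Consider $P=(I_1\oplus I_2,\psi_1\oplus-\psi_2)$ and $u=(u_1,u_2):P\to C$. The
image of the symmetric structure under $u$ is zero, so we can do surgery on $u$.
Let $E$ be the result and let $V$ be the trace. Thus $V$ is the cone of
$(v_1,-v_2):C^\vee\to I_1\oplus I_2$, and projection to $I_1$ induces an exact
triangle
\begin{equation}\label{e6}
I_2\longrightarrow V\longrightarrow J.
\end{equation}
The projection $\fib(u)\to I_1$ has fiber $\fib(u_2)=Q_2[-1]$. Dividing its source
and target by $C^\vee$, we see that the composite $E\to V\to J$ fits into an exact
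triangle
\[
Q_2[-1]\longrightarrow E\longrightarrow J\longrightarrow Q_2.
\]
The last map is zero by \eqref{e5}. Choose a section $s:J\to E$, and let
$w:E\to Q_2[-1]$ be the map to the cone of $s$.

The tensor square of $Q_2[-1]$ has no homology above degree $n-2$, so
$\mathrm{Sym}^n(Q_2[-1])=0$ by \eqref{e2}. We can therefore do a second surgery,
on $w$. Its result is a Poincar\'e complex
\[
F=\cone(Q_2^\vee[1]\to J).
\]
Now $F$ is an extension of $Q_1^\vee[1]$ and $Q_2^\vee[2]$, so $F^\vee$ is an
extension of $Q_1[-1]$ and $Q_2[-2]$. By \eqref{e5}, $[F,F^\vee]=0$. But $F$ is
equivalent to $F^\vee$. Hence $F\simeq0$, the map $Q_2^\vee[1]\to J$ is an
equivalence, and the trace of the second surgery is $\cone(s)$.

Gluing the two traces gives a nullcobordism of $P$, that is, a Poincar\'e
cobordism
\[
I_1\xrightarrow{\,i_1\,}U\xleftarrow{\,i_2\,}I_2,\qquad
U=\cone(J\xrightarrow{s}E\to V).
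\]
The map $J\to V$ splits the triangle \eqref{e6}, so $i_2$ is an equivalence. By
fact (c) of Section~\ref{s2}, $i_1$ is also an equivalence, and $h=i_2^{-1}i_1$
satisfies $h_*\psi_1=\psi_2$.

Finally, $(v_1,-v_2)$ becomes nullhomotopic in $V$, so $hv_1\simeq v_2$. This says
that
\[
h(\psi_1)_0u_1^\vee\simeq(\psi_2)_0u_2^\vee\simeq h(\psi_1)_0h^\vee u_2^\vee .
\]
Cancelling the equivalence $h(\psi_1)_0$ and dualizing gives $u_1\simeq u_2h$.
\end{proof}

\section{The defect complex}\label{s4}

Let $X$ be an $n$-dimensional $\Lambda$-space. The \emph{defect complex} of $X$ is
$Q(X)=\cone(u_X)$. To compute with it we pass to sheaves.

Let $\IC_X$ and $\omega_X$ be the complexes of sheaves of PL intersection chains
and of all PL chains, with coefficients in $\Lambda$. They are indexed so that
$H^{-j}_c(U;\IC_X)=IH_j(U)$ and $H^{-j}_c(U;\omega_X)=H_j(U)$ for open sets $U$.
Put
\[
\cQ_X=\cone(\IC_X\to\omega_X).
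\]
Up to quasi-isomorphism these complexes do not depend on a stratification, and
they are constructible with respect to every topological stratification of $X$
\cite{GM2}. Fix such a stratification and let $\Sigma_X$ be the union of its
singular strata. Then $\cQ_X$ is supported on $\Sigma_X$.

We call $k$ a \emph{test field} if $k=\Lambda$, or if $\Lambda=\Z$ and $k$ is $\Q$
or $\F_p$; test fields are always understood to be fields. We write
$\cQ^k_X=\cQ_X\otimes_\Lambda k$.

\begin{lemma}\label{lcostalk}
If $x$ lies in a singular stratum of codimension $c$, then the costalk
$i_x^!\cQ_X^k$ has no cohomology in degrees less than $-\lfloor c/2\rfloor$.
\end{lemma}

\begin{proof}
On a $\Lambda$-space the two middle perversities give the same complex, and the
Verdier dual of $\IC_X$ is $\IC_X[-n]$ (\cite{GM2,GS}). By the support axiom, the
stalk of $\IC_X[-n]$ at $x$ has finitely generated cohomology which vanishes above
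degree $\bar m(c)=\lfloor c/2\rfloor-1$. So this stalk is represented by a finite
free $\Lambda$-complex which is zero above that degree. Its $\Lambda$-dual is
$i_x^!\IC_X$, which is therefore represented by a free complex in degrees
$\geq 1-\lfloor c/2\rfloor$. Since $i_x^!\omega_X=\Lambda$, the complex
$i_x^!\cQ_X$ is represented by a free complex in degrees
$\geq-\lfloor c/2\rfloor$. Costalks of constructible complexes commute with
$\otimes_\Lambda k$, and the lemma follows.
\end{proof}

If $A$ and $B$ are spaces with principal $\pi$-coverings $\tilde A$ and
$\tilde B$, we write $\tilde A\times_\pi\tilde B$ for the quotient of the product
by the diagonal action. It is a covering space of $A\times B$. We use the same
symbol for a sheaf and for its pullback to a covering space.

\begin{prop}\label{pcrit}
Let $f:X\to Y$ be an orientation preserving homotopy equivalence of
$n$-dimensional $\Lambda$-spaces. Suppose that for every test field $k$ and all
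$A,B\in\{X,Y\}$,
\begin{equation}\label{e7}
H_c^{-j}(\tilde\Sigma_A\times_\pi\tilde\Sigma_B;\ \cQ^k_A\boxtimes\cQ^k_B)=0
\qquad\text{for } j>n,
\end{equation}
where $\tilde\Sigma_A$ is the preimage of $\Sigma_A$ in $\tilde A$. Then $f$ is an
$IH$-equivalence.
\end{prop}

\begin{proof}
The comparison between PL and singular intersection chains
\cite[Section 5.4]{Fr} gives an equivalence of $R$-complexes
\[
Q(A)\simeq R\Gamma_c(\tilde A;\cQ_A)=R\Gamma(A;\cQ_A\otimes\mathcal R_A).
\]
Here $\mathcal R_A$, the direct image with proper supports of the constant sheaf
on $\tilde A$, is a local system of free $R$-modules of rank one. The local system
$\mathcal R_A^t\boxtimes_R\mathcal R_B$ on $A\times B$ is the direct image with
proper supports of the constant sheaf on $\tilde A\times_\pi\tilde B$. By the
K\"unneth and projection formulas, the group in \eqref{e7} is therefore
$H_j(T\otimes_\Lambda k)$, where $T=Q(A)^t\otimes_RQ(B)$.

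It follows that $H_j(T)=0$ for $j>n$. This is clear if $\Lambda$ is a field. If
$\Lambda=\Z$, then $H_j(T)\otimes\Q=0$, and the elements of $H_j(T)$ killed by a
prime $p$ form a quotient of $H_{j+1}(T\otimes\F_p)=0$.

Now apply Theorem~\ref{tU} with $C=C(Y)$, $u_1=f_*u_X$ and $u_2=u_Y$. The cones of
these maps are equivalent to $Q(X)$ and $Q(Y)$, and the two symmetric structures
have the same image by \eqref{e3} and \eqref{e4}.
\end{proof}

\section{Aspherical singular sets}\label{s5}

\begin{thm}\label{tA}
Let $X$ and $Y$ be $\Lambda$-spaces. Suppose that each has a stratification in
which every singular stratum is a closed aspherical manifold whose fundamental
group injects into that of the whole space. Then every orientation preserving
homotopy equivalence $X\to Y$ is an $IH$-equivalence.
\end{thm}

\begin{proof}
We verify \eqref{e7}. The singular sets are disjoint unions of strata, so it is
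enough to consider one stratum $S\subset A$ of dimension $s$ and one stratum
$T\subset B$ of dimension $t$.

The cohomology sheaves of $\cQ^k_A$ on $S$ are local systems, and the costalks of
$\omega_S$ lie in degree zero. By Lemma~\ref{lcostalk}, $\cQ^k_A|_S$ is a finite
extension of complexes $\cL\otimes\omega_S[a]$, where $\cL$ is a local system and
$a\leq(n-s)/2$. The same holds on $T$, with shifts $b\leq(n-t)/2$. Thus the part
of the group \eqref{e7} which comes from $S$ and $T$ is built from ordinary
homology groups with local coefficients
\[
H_{j-a-b}(\tilde S\times_\pi\tilde T;\ \cL\boxtimes\cL').
\]

By hypothesis, the components of $\tilde S$ and $\tilde T$ are contractible. A
component of $\tilde S\times_\pi\tilde T$ has the form $(S_0\times T_0)/K$, where
$S_0$ and $T_0$ are such components and $K$ is the intersection of their
stabilizers. The group $K$ acts freely on both factors, so this component is
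homotopy equivalent both to the $s$-manifold $S_0/K$ and to the $t$-manifold
$T_0/K$. The homology group above therefore vanishes unless
\[
j\leq\min(s,t)+\frac{n-s}{2}+\frac{n-t}{2}\leq n.\qedhere
\]
\end{proof}

\begin{remark}
The equivalences in the theorem need not be homotopic to stratified ones, and
the two singular sets need not have the same homotopy type. For example, take an
IP-space with two isolated singular points, collapse an arc between them, and
multiply the collapse map by a closed aspherical manifold.
\end{remark}

\begin{example}\label{ex}
Some hypothesis on the singular set is necessary. Let $L=S^3\times S^4$ and let
$X$ be the join $S^2*L$. This is a $10$-dimensional IP-space with singular set
$S^2$, and
\[
X\simeq S^6\vee S^7\vee S^{10}.
\]
The Mayer--Vietoris sequence of $X=(D^3\times L)\cup(S^2\times cL)$ shows that
$IH_4(X;\Z)=0$.

Let $W\subset S^{10}$ be a regular neighborhood of an unknotted $S^3\vee S^4$, and
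let $Y=W/\partial W$. This is an IP-space with one singular point. The complement
of $W$ is homotopy equivalent to $S^6\vee S^5$, so
$Y\simeq S^6\vee S^7\vee S^{10}$ as well. However, $IH_4(Y;\Z)=H_4(W;\Z)=\Z$.
\end{example}

\section{A vanishing theorem in nonpositive curvature}\label{s6}

Let $N$ be a complete connected Riemannian manifold of nonpositive sectional
curvature, with fundamental group $\Gamma$ and universal cover $H$.

Every complex manifold $M$ has a torsion free connection $\nabla$ for which the
complex structure $J$ is parallel: patch together the flat connections of
holomorphic charts. A smooth map $u:M\to N$ is \emph{pluriharmonic} if
\[
\nabla du(Jv,Jv)=-\nabla du(v,v)
\]
for all tangent vectors $v$. This does not depend on $\nabla$, since two such
connections differ by a complex bilinear tensor.

\begin{definition}
Let $\Sigma$ be a compact complex analytic space. A continuous map $\Sigma\to N$
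is \emph{admissible} if it is homotopic to a composite
\[
\Sigma\xrightarrow{\,g\,}M\xrightarrow{\,u\,}N
\]
in which $M$ is a complex manifold, $g$ is finite and holomorphic, and $u$ is a
pluriharmonic immersion.
\end{definition}

The main example is a finite holomorphic map to a K\"ahler manifold $N$, with $u$
the identity. The extra factor $u$ allows the complex structure to vary. For
instance, an affine diffeomorphism from a complex torus to a flat torus is a
pluriharmonic immersion.

For a field $k$, let $\pD(\Sigma)$ be the category of bounded, analytically
constructible complexes $\cG$ of $k$-vector spaces such that $H^i(i_x^!\cG)=0$
whenever $x$ lies in a stratum of complex dimension greater than $i$. This
condition does not depend on the stratification. It is preserved by finite direct
images and by external products \cite{BBD,KS}.

\begin{thm}\label{tV}
Let $\Sigma\to N$ and $\Sigma'\to N$ be admissible maps, with induced
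$\Gamma$-coverings $\tilde\Sigma$ and $\tilde\Sigma'$. Let $Z$ be any covering
space of $\tilde\Sigma\times_\Gamma\tilde\Sigma'$. If $\cG\in\pD(\Sigma)$ and
$\cG'\in\pD(\Sigma')$, then
\[
H^i_c(Z;\cG\boxtimes\cG')=0\qquad\text{for } i<0.
\]
\end{thm}

For the proof we recall two results of stratified Morse theory. Let $B$ be a
closed analytic subset of a complex manifold $W$, with a Whitney stratification
by complex strata.

\quad (M1) A smooth function on $W$ which is proper on $B$ can be approximated,
in the strong $C^2$ topology near $B$, by functions which are stratified Morse
functions on $B$ with distinct critical values (\cite{Pi}, \cite[I.2.2]{SMT}).

\quad (M2) Let $\phi$ be such a Morse function, and let $\cK$ be a bounded complex
on $B$ whose cohomology is locally constant on the strata. If $[a,b]$ contains no
critical value, then $R\Gamma_c(\{\phi<a\};\cK)\to R\Gamma_c(\{\phi<b\};\cK)$ is
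an equivalence. Suppose instead that $[a,b]$ contains exactly one critical value,
in its interior. Let the critical point $z$ lie in a stratum of complex dimension
$w$, on which $\phi$ has index $\lambda$. Then the cone of this map is the local
Morse datum of $-\phi$ at $z$. It is the cohomology of a compact pair near $z$
which does not depend on $\cK$, and it equals the normal Morse datum shifted up by
$2w-\lambda$. For $\cK\in\pD$ the normal Morse datum lies in degrees $\geq-w$, so
the cone lies in degrees $\geq w-\lambda$. See \cite[II.6]{SMT},
\cite[Chapters 5 and 6]{Schu} and \cite[Section 3]{MS}.

\begin{proof}[Proof of Theorem \ref{tV}]
We may assume that the two maps are equal to composites $ug$ and $u'g'$ through
complex manifolds $M$ and $M'$. Let $\tilde u:\tilde M\to H$ and
$\tilde u':\tilde M'\to H$ be the equivariant lifts to the induced
$\Gamma$-coverings, and put
\[
W=\tilde M\times_\Gamma\tilde M'.
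\]
Choose Whitney stratifications of the compact analytic sets $g(\Sigma)$ and
$g'(\Sigma')$ which are adapted to $g_*\cG$ and $g'_*\cG'$. Let $B\subset W$ be
the preimage of $g(\Sigma)\times g'(\Sigma')$, with the product stratification.
The pullback $\cK_0$ of $g_*\cG\boxtimes g'_*\cG'$ to $B$ lies in $\pD$.

The natural map $q:Z\to B$ is a covering map followed by a finite map. Put
$\cK=Rq_!(\cG\boxtimes\cG')$, so that the group in the theorem is $H^i_c(B;\cK)$.
Near any point of $B$, the complex $\cK$ is a direct sum of direct summands of
$\cK_0$, with one summand for each point of the fiber of $q$. Hence the degree
bound in (M2) holds for $\cK$. It is therefore enough to find a Morse function
$\phi$ on $B$, proper and bounded below, such that
\begin{equation}\label{e8}
\lambda\leq w\qquad\text{at every critical point.}
\end{equation}
Indeed, (M2) then shows by induction that $H^i_c(\{\phi<b\};\cK)=0$ for $i<0$ and
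all regular values $b$, and we pass to the direct limit.

Let $F=\frac12d^2:H\times H\to\R$. Since the curvature is nonpositive, $F$ is
smooth and convex, and its Hessian is positive definite on the tangent spaces of
each of the two factors. Define $\phi_0$ on $W$ by
\[
\phi_0[x,y]=F(\tilde ux,\tilde u'y).
\]
It is proper on $B$, because $\Gamma$ acts properly on $H$ and the sets
$g(\Sigma)$ and $g'(\Sigma')$ are compact.

Give $M$ and $M'$ Hermitian metrics and connections as above, and give $W$ the
product structures. Call a quadratic form $A$ on a complex vector space
\emph{anti-invariant} if $A(Jv)=-A(v)$. For a tangent vector $v=(v_1,v_2)$ of $W$,
the chain rule gives
\[
\nabla d\phi_0(v,v)=P(v)+dF\bigl(\nabla d\tilde u(v_1,v_1),\,
\nabla d\tilde u'(v_2,v_2)\bigr),
\]
where $P$ is the pullback of the Hessian of $F$. The form $P$ is positive
semidefinite. It is positive definite on each factor, since $u$ and $u'$ are
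immersions. The second term is the sum of an anti-invariant form in $v_1$ and an
anti-invariant form in $v_2$, since $u$ and $u'$ are pluriharmonic.

Now let $\phi=\phi_0+\eta$, and let $z$ be a critical point of $\phi$ on a stratum
which is locally $S\times T$. On $T_z(S\times T)$, the Hessian of
$\phi|_{S\times T}$ is
\[
\nabla d\phi(v,v)+d\phi\bigl(\mathrm{II}_S(v_1,v_1),\,\mathrm{II}_T(v_2,v_2)\bigr).
\]
Here the second fundamental forms take values in the normal spaces, on which
$d\phi$ is defined because $z$ is critical. They are complex bilinear, since $S$
and $T$ are complex submanifolds, $\nabla$ is torsion free and $\nabla J=0$.
Consequently the Hessian has the form
\begin{equation}\label{e9}
P(v)+A(v_1)+A'(v_2)+\nabla d\eta(v,v),
\end{equation}
with $A$ and $A'$ anti-invariant.

We have no bound on $A$ and $A'$, since second fundamental forms can blow up near
smaller strata. But Lemma~\ref{lquad} needs none. It provides a locally bounded
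below function $\epsilon>0$ on $W$, depending only on $P$ and the metrics, such
that \eqref{e9} has index at most $\dim_{\mathbb C}S+\dim_{\mathbb C}T$ whenever
$\|\nabla d\eta\|\leq\epsilon$ at $z$. By (M1) we can choose $\eta$ with
$|\eta|\leq1$ and $\|\nabla d\eta\|\leq\epsilon$ on $B$ so that $\phi$ is Morse.
This function satisfies \eqref{e8}.
\end{proof}

\section{Complex varieties}\label{s7}

In this section and the next, $X$ and $Y$ are connected compact reduced complex
spaces of pure complex dimension $d$, so that $n=2d$. They are triangulable, and
they are $\Lambda$-spaces for every field $\Lambda$. We allow $\Lambda=\Z$ when
both are IP-spaces. We use Whitney stratifications for which $\Sigma_X$ and
$\Sigma_Y$ are the singular loci. A singular stratum of complex dimension $s$ has
real codimension $2(d-s)$, so Lemma~\ref{lcostalk} says that
\begin{equation}\label{e10}
\cQ^k_X[-d]\in\pD(\Sigma_X),\qquad \cQ^k_Y[-d]\in\pD(\Sigma_Y).
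\end{equation}

\begin{thm}\label{tB}
Let $f:X\to Y$ be an orientation preserving homotopy equivalence. Suppose that
there is a continuous map $r$ from $Y$ to a complete Riemannian manifold $N$ of
nonpositive sectional curvature such that $r|_{\Sigma_Y}$ and $rf|_{\Sigma_X}$ are
admissible. Then $f$ is an $IH$-equivalence.
\end{thm}

\begin{proof}
The map $r$ induces a homomorphism $\pi\to\Gamma$. For $A,B\in\{X,Y\}$, the space
$\tilde\Sigma_A\times_\pi\tilde\Sigma_B$ is a covering space of the corresponding
space formed with the induced $\Gamma$-coverings. By \eqref{e10} and
Theorem~\ref{tV}, the compactly supported cohomology of
$(\cQ^k_A\boxtimes\cQ^k_B)[-2d]$ on it vanishes in negative degrees. This is
\eqref{e7}, so Proposition~\ref{pcrit} applies.
\end{proof}

In two important cases the compatibility with $f$ is automatic. We use the
following standard facts about a normal projective variety $X$ and a resolution
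$\hat X\to X$. The fibers are connected, the map $\pi_1\hat X\to\pi_1X$ is
surjective, and a holomorphic map on $\hat X$ which is constant on the fibers
descends to $X$.

\begin{cor}\label{cAlb}
Let $X$ and $Y$ be normal projective varieties whose Albanese morphisms are finite
on their singular loci. Then every orientation preserving homotopy equivalence
$f:X\to Y$ is an $IH$-equivalence.
\end{cor}

\begin{proof}
The group $H^1(X;\Q)$ is a Hodge substructure of $H^1(\hat X;\Q)$. So the torus
$A_X=H_1(X;\R)/H_1(X;\Z)$ is a quotient of the Albanese variety of $\hat X$. The
map $\hat X\to A_X$ is zero on the first homology of every curve in a fiber of the
resolution, so it contracts the fibers. It descends to the Albanese morphism
$a_X:X\to A_X$, which is an isomorphism on $H_1$ modulo torsion. The same holds
for $Y$.

Now $f$ induces an affine diffeomorphism $u:A_X\to A_Y$, and $ua_X\simeq a_Yf$
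since tori are aspherical. Apply Theorem~\ref{tB} with $r=a_Y$ and a flat metric
on $N=A_Y$.
\end{proof}

\begin{cor}
Let $X$ and $Y$ be normal projective varieties of dimension $d\geq2$, each of which
has a finite morphism to a smooth compact ball quotient. Then every orientation
preserving homotopy equivalence $f:X\to Y$ is an $IH$-equivalence.
\end{cor}

\begin{proof}
Let $a:X\to N_1$ and $b:Y\to N_2$ be the finite morphisms, and let $\kappa$ be the
K\"ahler class of $N_2$. By \cite{ES}, the composite of $\hat X\to X$ with $bf$ is
homotopic to a harmonic map. This map has real rank $2d\geq4$ somewhere, since it
pulls back $\kappa^d$ nontrivially. By Siu's theorem \cite[Theorem 1]{Siu} it is
holomorphic or antiholomorphic.

The pullback of $\kappa$ vanishes on the fibers of the resolution, so the map
descends to $b':X\to N_2$. We have $b'\simeq bf$, because $N_2$ is aspherical and
the two maps agree on $\pi_1$ up to conjugation. In the same way $af^{-1}$ is
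homotopic to a holomorphic or antiholomorphic map $a':Y\to N_1$.

The maps $(a,b')$ and $(a',b)$ to $N=N_1\times N_2$ are finite. Each of them is
holomorphic after possibly conjugating the complex structure of one factor. So
both are admissible, and Theorem~\ref{tB} applies with $r=(a',b)$.
\end{proof}

\begin{remark}
Corollary~\ref{cAlb} places no restriction on the local nature of the
singularities. Let $V$ be a normal projective variety of dimension $d$ and $v$ a
point of $V$. Choose finite maps from $V$ and from an abelian variety $A$ to
$\mathbb P^d$, the second being \'etale over the image of $v$. A component of the
normalized fiber product is then finite over $A$ and contains the analytic germ
$(V,v)$.
\end{remark}

\section{Singular curves}\label{s8}

When the singular loci are curves, as they are for normal threefolds, no curvature
assumption is needed. Finite groups are counted as virtually cyclic.

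\begin{thm}\label{tC}
Suppose that $\Sigma_X$ and $\Sigma_Y$ have complex dimension at most one. Suppose
also that for the normalization $S$ of each irreducible curve in $\Sigma_X$ or
$\Sigma_Y$, the image of $\pi_1S$ in $\pi$ is not virtually cyclic. Then every
orientation preserving homotopy equivalence $X\to Y$ is an $IH$-equivalence.
\end{thm}

The proof uses the following lemma.

\begin{lemma}\label{lends}
Let $T_0$ be a connected regular covering of a compact Riemann surface, whose deck
group $G$ is not virtually cyclic. Let $\mathcal F$ be the pullback of
$j_*\cL$, where $\cL$ is a local system of $k$-vector spaces on the complement of
a finite set. Then no infinite subgroup of $G$ preserves a nonzero finite
dimensional subspace of $H^1_c(T_0;\mathcal F)$.
\end{lemma}

We defer the proof to the end of the section.

\begin{proof}[Proof of Theorem \ref{tC}]
Write $\Phi(\cP)=R\Gamma_c(\tilde\Sigma;\cP)$, a complex of $k[\pi]$-modules. By
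\eqref{e10}, the complexes $\cQ^k_A[-d]$ are finite extensions of complexes
$\cP[-m]$ with $m\geq0$ and $\cP$ a simple perverse sheaf. By the K\"unneth
formula in the proof of Proposition~\ref{pcrit}, it suffices to show that
$\Phi(\cP)^t\otimes_{k[\pi]}\Phi(\cP')$ has no cohomology in negative degrees when
$\cP$ and $\cP'$ are simple.

Such a sheaf is either supported at a point, or is the direct image of
$j_*\cL[1]$ from the normalization of a curve. In the first case $\Phi(\cP)$ is a
free module in degree zero. In the second case $\Phi(\cP)$ lies in degrees
$\geq0$, because the covering of the curve has no compact component. This settles
the cases in which $\cP$ or $\cP'$ is supported at a point.

So let $\cP$ and $\cP'$ come from $j_*\cL[1]$ on $S$ and $j_*\cL'[1]$ on $T$. By
the projection formula, the tensor product is
$R\Gamma(S;j_*\cL[1]\otimes\Phi(\cP'))$, where $\Phi(\cP')$ is regarded as a
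complex of local systems on $S$. Its only possible cohomology in negative degree
is
\[
H^0(S;j_*\cL\otimes\mathcal M),\qquad\mathcal M=H^1_c(\tilde T;j_*\cL').
\]
Let $G_S$ be the image of $\pi_1S$ in $\pi$. A nonzero section gives an invariant
element of $\cL_x\otimes\mathcal M$ at a general point $x$. The image of the
associated map $\cL_x^*\to\mathcal M$ is a nonzero finite dimensional
$G_S$-invariant subspace.

Now $\mathcal M$ is the direct sum of the groups $H^1_c(T_0;j_*\cL')$ over the
components $T_0$ of $\tilde T$. The subspace projects nontrivially to finitely
many summands, and $G_S$ permutes these. So a subgroup of finite index in $G_S$
stabilizes one component $T_0$ and preserves the projection of the subspace to the
corresponding summand. This subgroup is infinite, which contradicts
Lemma~\ref{lends}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lends}]
A finite dimensional subspace $V$ lies in the image of $H^1_K(T_0;\mathcal F)$ for
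some compact connected subsurface $K$. We may assume that all components of
$T_0-K$ are unbounded. We claim that for all but finitely many $h\in G$, the sets
$K$ and $hK$ are disjoint and $T_0-(K\cup hK)$ has no bounded component.

Granting the claim, take such an $h$ with $hV=V$. A section of $\mathcal F$ over a
connected open set vanishes if it vanishes near one point. So no nonzero section
over $T_0-(K\cup hK)$ has bounded support, and hence the map
\[
H^1_K\oplus H^1_{hK}=H^1_{K\cup hK}\longrightarrow H^1_c(T_0;\mathcal F)
\]
is injective. Since $V$ lies in the image of both summands, $V=0$.

To prove the claim, choose in each of the finitely many components $C$ of $T_0-K$
a bounded connected set $C_0$ containing a collar of $\partial C$. Discard the
finitely many $h$ for which $hK$ meets $K$ or one of these sets, and let $C$ be
the component containing $hK$. A bounded component of $T_0-(K\cup hK)$ must be
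adjacent to both $K$ and $hK$, so it must contain $C_0$. It is thus enough to find
a proper ray in $C-hK$ starting in $C_0$.

By Hopf's theorem \cite{Ho}, $T_0$ has either one end or no isolated end. In the
first case $T_0-hK$ is connected, so it contains a proper ray starting in $K$. The
part of this ray after its last exit from $K$ will do. In the second case $C$
contains two proper rays from $C_0$ to different ends. Only finitely many
translates of $K$ meet both, and we discard these as well.
\end{proof}

\section{The Unstratified Novikov Conjecture}\label{s9}

For an IP-space $X$, let $[X]_\BL\in\BL^\bullet_n(X)$ be the $L$-homology
fundamental class of \cite[Section 9]{BLM}. Its image under assembly is
$\sigma^*(X)$ \cite[Section 10]{BLM}, and its rationalization is $L(X)$
\cite[Lemma 11.1]{BLM}. For a discrete group $G$, let
\[
\alpha:\BL^\bullet_n(BG)\longrightarrow L^n(\Z[G])
\]
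be the assembly map.

\begin{thm}\label{tN}
Let $\Lambda$ be $\Z$ or $\Q$. Let $X$ and $Y$ be $\Lambda$-spaces and $f:X\to Y$
an orientation preserving homotopy equivalence which satisfy the hypotheses of
Theorem \ref{tA}, \ref{tB} or \ref{tC}. Let $r:Y\to BG$ be any map.

{\rm (i)} If $\alpha$ is rationally injective, then $X$ and $Y$ have the same
higher signatures:
\[
r_*f_*L(X)=r_*L(Y)\in H_*(BG;\Q).
\]

{\rm (ii)} If $\Lambda=\Z$ and $\alpha$ is injective, then
$r_*f_*[X]_\BL=r_*[Y]_\BL$ in $\BL^\bullet_n(BG)$.
\end{thm}

\begin{proof}
In each case $f$ is an $IH$-equivalence. So $\sigma^*(X)=\sigma^*(Y)$ in
$L^n(\Lambda[\pi])$, and their images in $L^n(\Lambda[G])$ are also equal. If
$\Lambda=\Z$, naturality of assembly identifies these images with
$\alpha r_*f_*[X]_\BL$ and $\alpha r_*[Y]_\BL$. This proves (ii), and it proves
(i) for $\Lambda=\Z$.

Let $\Lambda=\Q$. The map $L^n(\Z[G])\to L^n(\Q[G])$ is a rational isomorphism
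\cite{Ra}. It remains to know that the symmetric signature of a Witt space over
$BG$ is rationally the assembly of its $L$-class. For this we use an argument of
Weinberger (see the proof of \cite[Proposition 11.1]{ALMP}). Both are invariants of
Witt bordism over $BG$ \cite{FM,Si}. They agree for smooth manifolds, and smooth
manifolds generate the Witt bordism of $BG$ rationally.
\end{proof}

\begin{remark}
The hypothesis of (i) holds when $G$ is the fundamental group of a complete
manifold of nonpositive curvature \cite{Ka}. So in the situation of
Theorem~\ref{tB}, with $\Lambda=\Q$, the image of the Goresky--MacPherson
$L$-class in $H_*(N;\Q)$ is preserved without any further assumption. In
particular, for the varieties of Corollary~\ref{cAlb} the image of $L(X)$ in the
homology of the Albanese variety is an oriented homotopy invariant.
\end{remark}

\appendix

\section{A lemma on quadratic forms}\label{app}

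\begin{lemma}\label{lquad}
Let $0<c\leq C$ and $m\geq1$, and put $K=1+4C/c$ and $\epsilon=K^{-2m}c/8$. Let
$V$ and $V'$ be Hermitian spaces of complex dimensions $s,t\leq m$. Let $P$ be a
positive semidefinite real quadratic form on $V\oplus V'$ with
\[
P(v)\leq C|v|^2\ \text{ for all } v,\qquad
P(v)\geq c|v|^2\ \text{ for } v\in V\cup V'.
\]
Let $A$ and $A'$ be anti-invariant forms on $V$ and $V'$, and let $E$ be a form on
$V\oplus V'$ with $|E(v)|\leq\epsilon|v|^2$. Then $P+(A\oplus A')+E$ is positive
definite on a real subspace of dimension at least $s+t$. In particular, its index
is at most $s+t$.
\end{lemma}

\begin{proof}
Multiplication by $J$ takes the $\mu$-eigenspace of $A$ to the
$(-\mu)$-eigenspace, and similarly for $A'$. So the eigenvalues of the two forms
have at most $2m$ distinct absolute values. Among the $2m+1$ numbers
$\tau=K^{-i}c/4$ with $0\leq i\leq2m$, there is therefore one for which
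$(\tau,K\tau]$ contains none of these absolute values.

Let $V_+$ and $V_0$ be the sums of the eigenspaces of $A$ with $\mu>K\tau$ and
with $|\mu|\leq\tau$ respectively. Define $V'_+$ and $V'_0$ in the same way. The
real dimensions satisfy
\[
\dim V_+=s-\tfrac12\dim V_0,\qquad \dim V'_+=t-\tfrac12\dim V'_0 .
\]
By symmetry we may assume that $\dim V_0\geq\dim V_0'$. Then
$V_+\oplus V'_+\oplus V_0$ has dimension at least $s+t$.

Write a vector of this subspace as $v=p+e$, with $p\in V_+\oplus V'_+$ and
$e\in V_0$. Since $P$ is semidefinite, $P(e)\leq2P(v)+2P(p)$, and so
$P(v)\geq\frac c2|e|^2-C|p|^2$. Since $P(v)\geq0$ and $4\tau/c\leq1$, it follows
that
\[
P(v)\geq\frac{4\tau}{c}P(v)\geq2\tau|e|^2-\frac{4C\tau}{c}|p|^2 .
\]
We also have $(A\oplus A')(v)\geq K\tau|p|^2-\tau|e|^2$. The sum of these two
lower bounds is $\tau|v|^2$, and $\epsilon<\tau$.
\end{proof}

\end{document}
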